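\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}

\title[J{\o}rgensen-Thurston for homomorphisms]
{A short proof of the J{\o}rgensen-Thurston theorem for homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yi Liu proved that the homomorphisms from a finitely generated group to
torsion-free Kleinian groups of bounded covolume factor through finitely
many Dehn extensions. We give a short proof, based on rounding winding
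numbers and on an explicit representation by $4\times4$ matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec-Intro}

By the work of J{\o}rgensen and Thurston, finitely many hyperbolic
$3$-manifolds suffice to produce, by Dehn filling, all the complete
orientable ones below a given volume. A homomorphism into the
fundamental group of a filled manifold need not lift to that of the
unfilled one (\cite[Example 2.2]{AL}). Yi Liu showed that a finiteness
theorem for homomorphisms holds nonetheless, once roots of the filling
slopes are adjoined. The resulting groups are called Dehn extensions
(Subsection \ref{Subsec-DehnExt}). Throughout, a Kleinian group is a
discrete subgroup of $\PSL_2(\CC)$.

This note gives a new proof of his result, \cite[Theorem 1.1]{Liu}:

\begin{theorem}[Liu]\label{main}
Given a finitely generated group $G$ and a number $V>0$, there is a
finite list $R_1,\dots,R_k$ of Dehn extensions of torsion-free Kleinian
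groups of covolume at most $V$ with the following property. For every
torsion-free Kleinian group $H$ of covolume at most $V$, there are an
index $i$ and an extended-filling epimorphism
$\iota_{i,H}:R_i\twoheadrightarrow H$ such that every homomorphism
$\phi:G\to H$ equals $\iota_{i,H}\circ\psi$ for some homomorphism
$\psi:G\to R_i$.
\end{theorem}

The proof in \cite{Liu} has two parts. For finitely presented $G$, it
invokes the argument of a factorization theorem of Ian Agol and Liu
(\cite[Theorem 3.2]{AL}). That argument studies the relative homology of
the part of a $2$-complex lying in a Margulis tube, bounding both the
areas of generating cycles and the orders of torsion classes. For
finitely generated $G$, Dehn extensions are shown to be stable limits of
fillings, either by a geometric argument or by the theory of relatively
hyperbolic groups (\cite{Da,GM,Os}). They are then embedded in
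$\SL_2(\CC)$ by means of representation varieties. An analogous theorem
for Fuchsian groups was later proved by Hao Liang (\cite{Lia}), using
actions on $\mathbb R$-trees.

We replace both parts. In Section \ref{Sec-fp}, we keep the starting
point of \cite{AL}, which goes back to Daryl Cooper and Matthew White
(\cite{Co,Wh}): straighten a $2$-complex, bound its area, and cut it into
convex pieces along the tubes. We then observe that lifting $\phi$ only
requires solving one linear equation for each piece. The winding of the
edges around the cores is an approximate solution, and rounding it gives
an exact one with bounded denominator. This takes the place of both
homological estimates. In Section \ref{Sec-fg}, one formula embeds every
Dehn extension in $\GL_4(\CC(t))/\{\pm I\}$, so no limits are needed.
Faithfulness is checked by the leading-coefficient method of Peter Shalen
(\cite{Sh}; see \cite{DT,Wi,WY} for recent work on linearity of such
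amalgams). As in \cite{Liu}, Hilbert's Basis Theorem finishes the proof.
Beyond textbook facts, we quote only the classical J{\o}rgensen-Thurston
Theorem and the existence of wide tubes about short geodesics.

\section{Preliminaries}\label{Sec-Prelim}

This section fixes the notation, mostly that of \cite{Liu}, and states
the two quoted results.

\subsection{The J{\o}rgensen-Thurston Theorem}\label{Subsec-JT}

Let $\Gamma$ be a torsion-free Kleinian group of finite covolume. Choose
\emph{cusp representatives} $P^1,\dots,P^q$, one from each conjugacy
class of maximal parabolic subgroups. Each $P^j\cong\ZZ^2$ is written
additively. It is the full stabilizer in $\Gamma$ of a point
$p_j\in\CC P^1$, and these points lie in distinct $\Gamma$-orbits. A
\emph{slope-tuple} is a tuple $\zeta=(\zeta^1,\dots,\zeta^q)$ with each
$\zeta^j\in P^j$ zero or primitive. The \emph{Dehn filling}
$\Gamma_\zeta$ is the quotient of $\Gamma$ by the normal closure of the
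$\zeta^j$.

All hyperbolic $3$-manifolds below are connected, complete, orientable
and of finite volume. A \emph{geodesic link} $c$ in such a manifold is a
finite, possibly empty, union of disjoint simple closed geodesics. Its
\emph{axes} are the components of its preimage in $\HH^3$. We use the
classical theorem in its sequential form
(\cite[Sections 5.11 and 5.12]{Th}, \cite{Gr}, \cite[Chapter E]{BP}).

\begin{theorem}[J{\o}rgensen-Thurston]\label{JT}
Every sequence of hyperbolic $3$-manifolds of volume at most $V$ has a
subsequence $\{N_n\}$ with geodesic links $c_n\subset N_n$, of total
length tending to zero, such that all the $N_n\setminus c_n$ are
homeomorphic to one hyperbolic $3$-manifold of volume at most $V$.
\end{theorem}

Call a geodesic link \emph{$r$-deep} if its distinct axes are more than
$2r$ apart. The second quoted result is that, for every $r>0$, there is
an $\epsilon>0$ such that every geodesic link shorter than $\epsilon$,
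in any hyperbolic $3$-manifold, is $r$-deep. Indeed, Margulis tubes are
embedded and disjoint, and their radii tend to infinity as their core
lengths tend to zero (\cite{BM,Me}). We say that $N$ is an
\emph{$r$-deep filling} of $M$ if $M$ is homeomorphic to the complement
of an $r$-deep geodesic link in $N$.

\begin{lemma}\label{deep}
Given $V,r>0$, there are finitely many hyperbolic $3$-manifolds of volume
at most $V$ such that every hyperbolic $3$-manifold of volume at most $V$
is an $r$-deep filling of one of them.
\end{lemma}

\begin{proof}
The manifolds of volume at most $V$ are interiors of compact manifolds,
so they fall into countably many homeomorphism types $M_1,M_2,\dots$. If
the lemma fails, choose for each $n$ a manifold $N_n$ of volume at most
$V$ which is not an $r$-deep filling of any of $M_1,\dots,M_n$. By the
two quoted results, infinitely many $N_n$ are $r$-deep fillings of a
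single $M_i$, a contradiction.
\end{proof}

Suppose $N$ is an $r$-deep filling of $M=\HH^3/\Gamma$, and identify $M$
topologically with $N\setminus c$. The closed $r$-neighborhood $W$ of $c$
is a disjoint union of solid tori, which we call \emph{tubes}. Each tube
minus its core is a neighborhood of an end of $M$. If this end is the
$j$-th cusp, we denote the tube by $W^j$, identify
$\pi_1(W^j\setminus c)$ with $P^j$, and let $\zeta^j$ be a meridian of
$W^j$. For the other cusps we put $\zeta^j=0$. The inclusion $M\subset N$
then identifies $\pi_1(N)$ with $\Gamma_\zeta$.

\subsection{Dehn extensions}\label{Subsec-DehnExt}

The following construction is from \cite{AL,Liu}. There the denominator
may vary with the cusp, but we only need a common one.

\begin{definition}
For a slope-tuple $\zeta$ and an integer $m\geq1$, put
$$\tilde P^j=P^j+\ZZ\,\frac{\zeta^j}{m}\ \subset\ P^j\otimes\QQ.$$
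The \emph{Dehn extension} $\Gamma^{e(\zeta,m)}$ is obtained by
amalgamating $\Gamma$ with $\tilde P^j$ along $P^j$, for every $j$. Since
$\tilde P^j/\ZZ\frac{\zeta^j}{m}=P^j/\ZZ\zeta^j$, killing all the
$\frac{\zeta^j}{m}$ gives the \emph{extended-filling epimorphism}
$$\iota^e_\zeta:\Gamma^{e(\zeta,m)}\twoheadrightarrow\Gamma_\zeta,$$
which restricts to the quotient map on $\Gamma$.
\end{definition}

The lattice $\tilde P^j$ depends only on $\zeta^j$ modulo $mP^j$. Hence
$\Gamma$ has at most $m^{2q}$ Dehn extensions with denominator $m$,
although each may carry infinitely many extended-filling epimorphisms.

\section{The finitely presented case}\label{Sec-fp}

In view of Lemma \ref{deep} and the count just made, the finitely
presented case of Theorem \ref{main} comes down to the following
statement.

\begin{prop}\label{lift}
For every finitely presented group $G$, there are a number $r>0$ and an
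integer $m\geq1$ with the following property. If $N$ is an $r$-deep
filling of $M=\HH^3/\Gamma$, with slope-tuple $\zeta$, then every
homomorphism $\phi:G\to\pi_1(N)=\Gamma_\zeta$ factors through
$\iota^e_\zeta:\Gamma^{e(\zeta,m)}\twoheadrightarrow\Gamma_\zeta$.
\end{prop}

We first isolate the arithmetic. The point of the next lemma is that its
constants depend neither on the number of unknowns nor on the total
number of equations. Its use of half-integers is familiar from integer
programs with two variables per constraint (cf.~\cite{HMNT}).

\begin{lemma}\label{round}
Consider a finite system of equations $S_C(x)=w_C$, indexed by $C$, where
$w_C\in\ZZ$ and $S_C(x)$ is a sum of at most three terms of the form
$\pm x_i$. Suppose that at most $\ell$ of the sums have three terms, and
put $Q=64^\ell$. If a real vector $a$ satisfies
$$\sum_C|S_C(a)-w_C|<\frac1{4Q},$$
then the system has a solution with entries in $\frac1{2d}\ZZ$, for some
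integer $1\leq d\leq Q$.
\end{lemma}

\begin{proof}
Write $\|y\|$ for the distance from $y$ to $\ZZ$. By Dirichlet's
simultaneous approximation theorem, there is an integer
$1\leq d\leq4^{3\ell}=Q$ such that $\|da_i\|<\frac14$ for each of the at
most $3\ell$ indices $i$ occurring in three-term sums. Replace $a$ by
$da$ and $w_C$ by $dw_C$. The errors $\delta_C=|S_C(a)-w_C|$ now add up
to less than $\frac14$, and we want a solution with entries in
$\frac12\ZZ$.

For a threshold $\tau\in(\frac14,\frac12)$, define
$$[y]=\begin{cases}
\text{the integer nearest to }y,&\text{if }\|y\|<\tau,\\
\lfloor y\rfloor+\frac12,&\text{otherwise.}
\end{cases}$$
Then $[w-y]=w-[y]$ for every integer $w$; in particular $[-y]=-[y]$.
Moreover, $[\,\cdot\,]$ is constant on any interval on which $\|\cdot\|$
omits the value $\tau$. We claim that $x_i=[a_i]$ is a solution for some
$\tau$.

Suppose $S_C(a)$ has exactly two terms, $y$ and $y'$. We need
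$[y]=[w_C-y']$. The closed interval between $y$ and $w_C-y'$ has length
$\delta_C$, so its image under $\|\cdot\|$ has length at most $\delta_C$,
and any $\tau$ outside this image will do. As $\sum_C\delta_C<\frac14$,
some $\tau\in(\frac14,\frac12)$ works for all the two-term equations at
once.

In any other equation, each term $y$ of $S_C(a)$ has $\|y\|<\frac14$.
This holds by the choice of $d$ if there are three terms, and because
$\delta_C<\frac14$ if there is one. Rounding thus moves each term to an
integer, by less than $\frac14$. Therefore $S_C(x)-w_C$ is an integer of
absolute value less than $\frac34+\frac14$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Fix a finite connected simplicial $2$-complex $K$ with $\pi_1(K)=G$, and
orient its edges and triangles. Let $\ell$ be the number of triangles.
Put $Q=64^\ell$ and $m=2\cdot Q!$, and choose $r$ with
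$$\sinh(r-1)>4\ell Q.$$
Let $N$ and $\phi$ be given, with $c$ and $W$ as in Subsection
\ref{Subsec-JT}. Since $\iota^e_\zeta$ is onto, it is enough to lift
$\phi$ up to conjugacy, so we suppress base points.

\smallskip\noindent\emph{Step 1: Cutting into pieces.}
Map the vertices of the universal cover of $K$ to $\HH^3$,
$\phi$-equivariantly and outside the preimage of $W$. The vertices of a
simplex lie in different orbits, so they can be moved independently. For
a generic choice, every simplex therefore spans a nondegenerate geodesic
simplex, and no edge meets an axis. Extending by barycentric coordinates
in the hyperboloid model gives a map $f:K\to N$ which induces $\phi$ and
sends the $1$-skeleton into $M=N\setminus c$. We identify each triangle
$\Delta$ of $K$ with one of the corresponding geodesic triangles in
$\HH^3$. Its area is less than $\pi$.

Let $O=f^{-1}(\operatorname{int}W)$. A \emph{crossing} is the closure of
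a component of the intersection of $O$ with an edge. A \emph{piece} is
the closure of a component of $O\cap\Delta$, for a triangle $\Delta$.
Both inherit orientations. The lifted tubes in $\HH^3$ are closed,
convex, disjoint and locally finite. Hence there are finitely many
crossings and pieces, the crossings are disjoint arcs interior to edges,
and the pieces in $\Delta$ are disjoint convex disks. The boundary of a
piece contains at most one crossing from each side of $\Delta$, and the
rest of that boundary is mapped into $\partial W$.

At most one piece in $\Delta$ has three crossings. Indeed, such a piece
contains a triangle with a vertex interior to each side of $\Delta$. Any
other piece lies in one of the three complementary corners, and so misses
a side.

\smallskip\noindent\emph{Step 2: Solving the equations.}
Let $C$ be a piece mapped into $W^j$. The loop $f|_{\partial C}$ misses
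$c$ and is null-homotopic in $W^j$. Its class in
$\pi_1(W^j\setminus c)=P^j$ is therefore $w_C\,\zeta^j$ for an integer
$w_C$. Take one unknown $x_\gamma$ for each crossing $\gamma$, and put
$$S_C(x)=\sum_{\gamma\subset\partial C}\pm x_\gamma,$$
where the sign compares the orientations of $\gamma$ and $\partial C$. By
Step 1, the system $S_C(x)=w_C$ has the form required in Lemma
\ref{round}. We now find an approximate solution.

In cylindrical coordinates about an axis, the metric is
$$d\rho^2+\sinh^2\!\rho\;d\theta^2+\cosh^2\!\rho\;dz^2.$$
The closed form $d\theta$ descends to $W^j\setminus c$, and we choose its
sign so that its integral over $\zeta^j$ is $2\pi$. Take a smooth
function $h$ with $h=1$ on $[0,r-1]$, $h(r)=0$ and $|h'|\leq2$. Define
$$a_\gamma=\frac1{2\pi}\int_\gamma h(\rho)\,d\theta,$$
where forms are pulled back by $f$. Off the crossings, $h(\rho)$ vanishes
on $\partial C$. The form $(h(\rho)-1)\,d\theta$ vanishes near the core,
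so it is smooth on the whole tube. By Stokes' theorem,
$$S_C(a)-w_C=\frac1{2\pi}\int_{\partial C}(h(\rho)-1)\,d\theta
=\frac1{2\pi}\int_C h'(\rho)\,d\rho\wedge d\theta.$$
The last integrand has norm $|h'(\rho)|/\sinh\rho\leq2/\sinh(r-1)$, and
the pieces have total area at most $\pi\ell$. Thus
$$\sum_C|S_C(a)-w_C|\leq\frac{\ell}{\sinh(r-1)}<\frac1{4Q}.$$
Lemma \ref{round} provides numbers $b_\gamma\in\frac1m\ZZ$ with
$S_C(b)=w_C$ for every piece $C$.

\smallskip\noindent\emph{Step 3: Building the lift.}
For each tube $W^j$, choose a map from $W^j\setminus c$ to a torus which
induces the inclusion $P^j\subset\tilde P^j$ on fundamental groups. Let
$Y^j$ be its mapping cylinder, so that
$\pi_1(Y^j)=H_1(Y^j)=\tilde P^j$. Glue each $Y^j$ to $M$ along
$W^j\setminus c$. By van Kampen's theorem, the resulting space $E$ has
fundamental group $\Gamma^{e(\zeta,m)}$.

We define a map $F:K\to E$. On $K\setminus O$, let $F=f$. On a crossing
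$\gamma$ mapped into $W^j$, let $F$ be the path $f|_\gamma$ followed by a
loop in $Y^j$ of class $-b_\gamma\zeta^j\in\tilde P^j$. For each piece
$C$ mapped into $W^j$, this defines $F|_{\partial C}$ as a loop in $Y^j$
of class
$$(w_C-S_C(b))\,\zeta^j=0.$$
Hence $F$ extends over every piece, and so over $K$.

The image of an edge loop under $F$ is its image under $f$ with some
loops inserted. These loops represent conjugates of powers of the
elements $\frac{\zeta^j}{m}$, which $\iota^e_\zeta$ kills. On $\Gamma$,
the map $\iota^e_\zeta$ is induced by $M\subset N$. It follows that
$\iota^e_\zeta\circ F_*=f_*=\phi$.
\end{proof}

\section{The finitely generated case}\label{Sec-fg}

To handle infinitely many relators, we place all Dehn extensions inside
one matrix group.

\subsection{Dehn extensions as matrix groups}

Let $t$ be an indeterminate, and put
$$\mathcal L=\GL_4(\CC(t))/\{\pm I\}.$$

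\begin{prop}\label{linear}
Every Dehn extension $\Gamma^{e(\zeta,m)}$ of a torsion-free Kleinian
group $\Gamma$ of finite covolume embeds in $\mathcal L$.
\end{prop}

\begin{proof}
View the fixed point $p_j$ of $P^j$ as a line in $\CC^2$. Choose a
$2\times2$ matrix $\nu_j$ with kernel and image both equal to $p_j$, so
that $\nu_j^2=0$. Each $x\in P^j$ equals $\pm(I+u_j(x)\nu_j)$, where
$u_j:P^j\to\CC$ is additive. Extend $u_j$ to $\tilde P^j$ by
$\QQ$-linearity. As $\tilde P^j/P^j$ is finite cyclic, there is also a
character $\chi_j:\tilde P^j\to\CC^\times$ with kernel $P^j$. Put
$$D_j(x)=\begin{pmatrix}1&0\\0&\chi_j(x)\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
and note that $BD_j(x)-D_j(x)B=(\chi_j(x)-1)J$. The $4\times4$ matrix
$T_j=I+t\,\nu_j\otimes B$ has inverse $I-t\,\nu_j\otimes B$.

For $\pm A\in\Gamma$, set $\sigma(\pm A)=\pm A\otimes I$. For
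$x\in\tilde P^j$, set
\begin{equation}\label{formula}
\begin{aligned}
\sigma(x)&=T_j\,\bigl((I+u_j(x)\nu_j)\otimes D_j(x)\bigr)\,T_j^{-1}\\
&=(I+u_j(x)\nu_j)\otimes D_j(x)+t\,(\chi_j(x)-1)\,\nu_j\otimes J.
\end{aligned}
\end{equation}
The first line shows that $\sigma$ is a homomorphism on $\tilde P^j$. The
second shows that the two definitions agree on $P^j$ up to sign. We
obtain a homomorphism $\sigma:\Gamma^{e(\zeta,m)}\to\mathcal L$, which is
injective on $\Gamma$.

Suppose $g\notin\Gamma$, and write
$$g=g_0x_1g_1\cdots x_sg_s,\qquad
g_i=\pm A_i\in\Gamma,\quad x_i\in\tilde P^{j_i},$$
with $s\geq1$ minimal. Then $x_i\notin P^{j_i}$, so
$\chi_{j_i}(x_i)\neq1$. Also $A_i\,p_{j_{i+1}}\neq p_{j_i}$ for $0<i<s$.
Otherwise $j_i=j_{i+1}$ and $g_i\in P^{j_i}$, and $x_ig_ix_{i+1}$ could
be merged into one letter. By \eqref{formula}, the coefficient of $t^s$
in $\sigma(g)$ is a nonzero scalar multiple of
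$$(A_0\,\nu_{j_1}A_1\cdots\nu_{j_s}A_s)\otimes J^s.$$
This matrix is nonzero, because $\nu_{j_s}A_s$ has image $p_{j_s}$, and
$\nu_{j_i}A_i$ maps $p_{j_{i+1}}$ onto $p_{j_i}$ for $0<i<s$. Hence
$\sigma(g)\neq\pm I$.
\end{proof}

\subsection{Proof of the finitely generated case}

The first paragraph below is the standard argument that linear groups are
equationally Noetherian (cf.~\cite[Theorem B1]{BMR}).

\begin{proof}[Proof of Theorem \ref{main}]
Write $G=\langle y_1,\dots,y_n\mid v_1,v_2,\dots\rangle$. The sets
$$Z_s=\{X\in\GL_4(\CC(t))^n:\ v_1(X),\dots,v_s(X)\in\{\pm I\}\}$$
form a descending chain of Zariski closed sets. By Hilbert's Basis
Theorem, the chain is constant from some index $s$ on. Put
$G_0=\langle y_1,\dots,y_n\mid v_1,\dots,v_s\rangle$, and let
$\kappa:G_0\twoheadrightarrow G$ be the quotient map. Then every
homomorphism $G_0\to\mathcal L$ factors through $\kappa$. By Proposition
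\ref{linear}, so does every homomorphism from $G_0$ to a Dehn extension.

Let $r$ and $m$ be given by Proposition \ref{lift} for $G_0$. Apply Lemma
\ref{deep} to $V$ and $r$, and fix cusp representatives for each of the
finitely many resulting Kleinian groups. Let $R_1,\dots,R_k$ be all their
Dehn extensions with denominator $m$.

Let $H$ be a torsion-free Kleinian group of covolume at most $V$. Then
$\HH^3/H$ is an $r$-deep filling of $\HH^3/\Gamma$ for one of these
groups $\Gamma$. This identifies $H$ with some $\Gamma_\zeta$, and
$\Gamma^{e(\zeta,m)}$ is some $R_i$. Put $\iota_{i,H}=\iota^e_\zeta$.
Given any $\phi:G\to H$, Proposition \ref{lift} yields
$\psi_0:G_0\to R_i$ with $\iota_{i,H}\circ\psi_0=\phi\circ\kappa$. By the
choice of $G_0$, we have $\psi_0=\psi\circ\kappa$ for some
$\psi:G\to R_i$. Since $\kappa$ is onto, $\phi=\iota_{i,H}\circ\psi$.
\end{proof}

\section{Conclusions}

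In this proof, the roots in a Dehn extension appear as rounded fractions
of a turn about a short geodesic. The denominator $m$ and the depth $r$
depend only on $G$, and the volume bound serves only to make the list in
Lemma \ref{deep} finite. We have not optimized the constants, which do
not enter the statement of Theorem \ref{main}. For a single homomorphism
from a finitely presented group, Lemma \ref{round} gives a denominator of
at most $2\cdot64^\ell$. When one geodesic is drilled,
\cite[Theorem 3.2]{AL} gives the better bound $2\cdot3^{\ell(G)}$, where
$\ell(G)$ is the presentation length.

\begin{thebibliography}{HMNT}

\bibitem[AL]{AL} I.~Agol and Y.~Liu, \emph{Presentation length and
Simon's conjecture}, J. Amer. Math. Soc. \textbf{25} (2012), 151--187;
arXiv:1006.5262.

\bibitem[BMR]{BMR} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov,
\emph{Algebraic geometry over groups I. Algebraic sets and ideal theory},
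J. Algebra \textbf{219} (1999), 16--79.

\bibitem[BP]{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on
Hyperbolic Geometry}, Universitext, Springer, 1992.

\bibitem[BM]{BM} R.~Brooks and J.~P.~Matelski, \emph{Collars in Kleinian
groups}, Duke Math. J. \textbf{49} (1982), 163--182.

\bibitem[Co]{Co} D.~Cooper, \emph{The volume of a closed hyperbolic
$3$-manifold is bounded by $\pi$ times the length of any presentation of
its fundamental group}, Proc. Amer. Math. Soc. \textbf{127} (1999),
941--942.

\bibitem[Da]{Da} F.~Dahmani, \emph{Combination of convergence groups},
Geom. Topol. \textbf{7} (2003), 933--963.

\bibitem[DT]{DT} S.~Douba and K.~Tsouvalas, \emph{Matrix entries,
unipotents, and linearity of amalgams}, arXiv:2603.23969.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Hyperbolic manifolds (according to
Thurston and J{\o}rgensen)}, S\'eminaire Bourbaki 1979/80, Lecture Notes
in Math. 842, Springer, 1981, 40--53.

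\bibitem[GM]{GM} D.~Groves and J.~F.~Manning, \emph{Dehn filling in
relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008),
317--429.

\bibitem[HMNT]{HMNT} D.~Hochbaum, N.~Megiddo, J.~Naor and A.~Tamir,
\emph{Tight bounds and $2$-approximation algorithms for integer programs
with two variables per inequality}, Math. Programming \textbf{62} (1993),
69--83.

\bibitem[Lia]{Lia} H.~Liang, \emph{Discrete representations of finitely
generated groups into $\mathrm{PSL}(2,\mathbb R)$}, arXiv:2010.16008.

\bibitem[Liu]{Liu} Y.~Liu, \emph{A J{\o}rgensen-Thurston theorem for
homomorphisms}, arXiv:1109.6592 (2011).

\bibitem[Me]{Me} R.~Meyerhoff, \emph{A lower bound for the volume of
hyperbolic $3$-manifolds}, Canad. J. Math. \textbf{39} (1987),
1038--1056.

\bibitem[Os]{Os} D.~Osin, \emph{Peripheral fillings of relatively
hyperbolic groups}, Invent. Math. \textbf{167} (2007), 295--326.

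\bibitem[Sh]{Sh} P.~B.~Shalen, \emph{Linear representations of certain
amalgamated products}, J. Pure Appl. Algebra \textbf{15} (1979),
187--197.

\bibitem[Th]{Th} W.~P.~Thurston, \emph{The Geometry and Topology of
Three-Manifolds}, Princeton lecture notes, 1980; electronic version 1.1,
2002.

\bibitem[Wh]{Wh} M.~E.~White, \emph{A diameter bound for closed,
hyperbolic $3$-manifolds}, arXiv:math/0104192.

\bibitem[Wi]{Wi} D.~T.~Wise, \emph{Linearity of graph manifold groups},
arXiv:2610.13801.

\bibitem[WY]{WY} X.~Wu and S.~Ye, \emph{$3$-manifold groups are linear},
arXiv:2610.17608.

\end{thebibliography}

\end{document}
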